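\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lower bounds for the spectral shift of Schr\"odinger operators\\ at a fixed positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound from below the number of states that a potential or an obstacle in $\R^d$, $d\ge 2$, moves across a prescribed positive energy. For repulsive potentials and obstacles this number is comparable to a capacity, up to one logarithmic factor in general, and up to constants for connected planar obstacles. As an application, P\'olya's inequality for tiling domains holds with a negative second term of the optimal order.
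\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main statements}

In this paper a \emph{potential} is a bounded non-negative function with compact support. Let $\Neg(V)$ be the largest dimension of a space of functions on $\R^2$ on which $\int|\nabla u|^2dx\le\int Vu^2dx$. Grigor'yan and Nadirashvili \cite{GN} estimated $\Neg(V)$ from above. Their bound complements the inequality
\begin{equation}\label{GNY}
\Neg(V)\ge c\int_{\R^2}V\,dx
\end{equation}
of Grigor'yan, Netrusov and Yau \cite{GNY}, which says that a planar well always captures a fixed fraction of the states predicted by the phase space volume. In the plane this prediction is $\frac1{4\pi}\int V$ at every energy $E\ge0$, and not only at $E=0$. We ask what remains of (\ref{GNY}) for $E>0$.

Inside the continuous spectrum, states are counted by Krein's spectral shift function. Denote by $\xi_\pm(E,V)$ its absolute value for the pair $-\Delta\pm V$, $-\Delta$ in $\R^d$. For $E<0$ the number $\xi_-(E,V)$ counts the eigenvalues of $-\Delta-V$ below $E$. For a compact set $O$, called an \emph{obstacle}, let $\xi(E,O)\ge0$ be the spectral shift function of the Dirichlet Laplacian in $\R^d\setminus O$. Representatives defined at every $E>0$ are fixed in Section \ref{SecRep}.

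We always write $E=k^2$ with $k>0$. Define the dimensionless capacities of a potential $V$ and of a bounded set $A$ by
\begin{align*}
\Cp_k(V)&=k^{d-2}\inf_{h\in H^1}\int\left(|\nabla h|^2+k^2h^2+V(1-h)^2\right)dx,\\
\Cp_k(A)&=k^{d-2}\inf\left\{\int\left(|\nabla h|^2+k^2h^2\right)dx:\ h\in H^1,\ h=1\text{ near }A\right\}.
\end{align*}
If $V\le E$ then $\Cp_k(V)$ is comparable to $k^{d-2}\int V$. A \emph{grid} of side $\ell$ is the family of open cubes $x_0+\ell\left(j+(0,1)^d\right)$, $j\in\mathbb{Z}^d$.

\begin{theorem}\label{Tmain}
Let $d\ge2$. There are positive constants $c,C,C_0$, depending only on $d$, with the following properties. For every $E>0$, every potential $V$ and every grid $\cQ$,
\begin{equation}\label{grid}
\xi_\pm(E,V)\ge c\,\#\left\{Q\in\cQ:\ \Cp_k(V1_Q)>C_0\right\}.
\end{equation}
Moreover, with $L=\diam\supp V$,
\begin{equation}\label{two}
\xi_\pm(E,V)\ge\frac{c\,\Cp_k(V)}{\ln(2+kL)},\qquad \xi_+(E,V)\le C\Cp_k(V).
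\end{equation}
All three inequalities hold for $\xi(E,O)$, with $O$ and $O\cap Q$ in place of $V$ and $V1_Q$.
\end{theorem}

The side of the grid in (\ref{grid}) is arbitrary and may be adapted to $V$. We do not know whether the logarithm in (\ref{two}) can be removed for all $V$. It enters only through the choice of this side.

The lower bounds come from a statement with the exact semi-classical constant
\[
c_d=\frac{|\Sph^{d-1}|}{2(2\pi)^d},\qquad c_2=\frac1{4\pi}.
\]
For a non-zero potential $V$ and a grid $\cQ$ put
\begin{gather*}
\kappa=\sup_{u\in H^1}\frac{\int V|u|^2dx}{\int(|\nabla u|^2+k^2|u|^2)dx},\qquad
m=k^{d-2}\max_{Q\in\cQ}\int_QV\,dx,\\
\beta=\frac1{\int V}\sum_{Q\in\cQ}\frac1{\int_QV}\int_{\Sph^{d-1}}\Big|\int_QV(x)e^{2ik\omega\cdot x}dx\Big|^2d\omega ,
\end{gather*}
where cubes of zero mass are omitted. The numbers $\kappa$ and $m$ measure the local strength of $V$. The number $\beta$ measures how coherently a single cube reflects a wave backwards.

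\begin{theorem}\label{TBorn}
Let $d\ge2$. There are positive constants $a,c,C$, depending only on $d$, such that if the grid has side $\ell\ge1/k$ and $\kappa+m+\beta\le c$, then
\begin{equation}\label{Born}
\left|\frac{\xi_\pm(E,V)}{c_d\,k^{d-2}\int V\,dx}-1\right|\le C(\kappa+m+\beta)^a .
\end{equation}
\end{theorem}

No assumption is made on the number of cubes or on their relative position. The norm of the Birman--Schwinger operator at the energy $E$ may be arbitrarily large, so (\ref{Born}) does not follow from the Born series.

\subsection{Discussion and earlier work}

General estimates of the spectral shift function have mostly been upper bounds. Pointwise bounds in weighted norms of $V$ are due to Sobolev \cite{Sob}. Pushnitski \cite{Pu1,Pu2} found the representation on which our proof rests, and used it for estimates and for large coupling asymptotics. Integral bounds can be found in \cite{HKNSV}. The Lieb--Thirring inequality at positive density \cite{FLLS} compares the \emph{primitive} of the spectral shift function with its linear approximation. Gebert \cite{Geb} obtained lower bounds for random operators. For a fixed obstacle, the asymptotics of the scattering phase are known at high energy \cite{JK,Mel}, and, in the plane, at low energy, where capacity appears \cite{McG,CD}.

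We are not aware of an earlier lower bound that holds at a prescribed energy $E>0$ and grows in proportion to the size of a general perturbation. The obstruction is Bragg reflection: the perturbation may sit on the nodes of a standing wave and be invisible at that energy. In dimension one this does happen, and (\ref{grid}) is false. Our results show that in higher dimensions the same cannot be arranged in most directions at once. The upper bound in (\ref{two}) is the easy half, and is included to show that the lower bound has the right order.

The first consequence extends (\ref{GNY}) to positive energies. It loses nothing when $kL\le1$.

\begin{corollary}\label{Cplane}
For every potential $V$ in $\R^2$ and every $E>0$,
\[
\xi_-(E,V)\ge\frac{c}{\ln(2+kL)}\int_{\R^2}V\,dx .
\]
\end{corollary}

The next two consequences involve neither a logarithm nor any regularity assumption.

\begin{corollary}\label{Cconn}
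Let $O\subset\R^2$ be compact and connected, and let $k\diam O\ge1$. Denote by $P$ the least number of discs of radius $1/k$ that cover $O$. Then $cP\le\xi(E,O)\le CP$ with absolute constants.
\end{corollary}

A bounded open set $\Omega$ \emph{tiles} $\R^d$ if disjoint congruent copies of $\Omega$ cover $\R^d$ up to a null set. Let $N(E,\Omega)$ be the number of its Dirichlet eigenvalues not exceeding $E$, and let
\[
\mathcal W=(2\pi)^{-d}|B_1|\,|\Omega|\,E^{d/2}
\]
be the Weyl term, where $B_R$ is the ball of radius $R$. P\'olya \cite{Pol} proved that $N(E,\Omega)\le\mathcal W$ for tiles.

\begin{corollary}\label{Ctile}
If $\Omega$ tiles $\R^d$, $d\ge2$, then for all $E>0$
\[
N(E,\Omega)\le\mathcal W-c\min\big(\mathcal W,\mathcal W^{1-1/d}\big),
\]
where $c>0$ depends only on $d$.
\end{corollary}

The cube shows that the exponent $1-1/d$ cannot be increased. Corrections of boundary type have been studied for sums of eigenvalues, for instance in \cite{KVW}. For the counting function itself, Tang and Wang \cite{TW} recently proved the strict P\'olya inequality for simply connected planar domains.

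\subsection{Plan of the paper}

Section \ref{SecEx} contains examples. In Section \ref{SecGen} we study an averaged counting function of dissipative operators. It can be computed exactly for Volterra operators, and it is nearly additive on operators whose products are small up to a small rank.

In Section \ref{SecGreen} we split the outgoing Green operator into one-way operators, which are Volterra operators. Section \ref{SecProd} is the core of the proof. There we show that one-way operators with different directions have small products. For transversal directions this follows from the fact that repeated scattering inside a convex cone stays in that cone. For opposite directions it follows from the smallness of $\beta$.

Theorem \ref{TBorn} is proved in Section \ref{SecWeak} by subdividing the sphere of directions dyadically. Theorem \ref{Tmain} and the corollaries are proved in Section \ref{SecFinal}.

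The letters $a,c,C$ denote positive constants that depend only on $d$ and may change from line to line. The exponent $a$ is at most $1$.

\section{Examples}\label{SecEx}

\noindent\textsl{1.} Let $d=1$ and $O=\{0,\pi,\dots,n\pi\}$. Then
\[
\xi(k^2,O)=nk+\tfrac12-n\lfloor k\rfloor .
\]
This tends to $\frac12$ as $k\downarrow1$, while $\Cp_k(O)\ge cn$. Thus the lower bounds of Theorem \ref{Tmain} fail on the line.

\medskip
\noindent\textsl{2.} Let $d\ge2$. Let $V$ equal $E$ on the balls of radius $1/k$ centred at the points of $\rho\{1,\dots,n\}^d$, where $\rho\ge2/k$, and vanish elsewhere. Take a grid whose side is a large fixed multiple of $\rho$. Then (\ref{grid}) gives $\xi_\pm(E,V)\ge cn^d$ for $n\ge C$. The constant does not depend on $k\rho$, so no resonant choice of the spacing hides the crystal.

\medskip
\noindent\textsl{3.} Let $O$ be Ahlfors regular of dimension $\alpha>d-2$. For $1/k\le\ell\le\diam O$, the part of $O$ in a ball of radius $\ell$ centred on $O$ has capacity comparable to $(k\ell)^\alpha$. Choosing $k\ell$ to be a large constant, we find that $\xi(k^2,O)$ is comparable to $k^\alpha$ for all large $k$.

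\medskip
\noindent\textsl{4.} Let $E=1$. Let $V\le\varepsilon$ be supported in a cube of side at least $\ell=\varepsilon^{-1/(2d)}$, and let its mean value there be at least $\varepsilon/2$. Then $\kappa\le\varepsilon$ and $m\le\sqrt\varepsilon$, and (\ref{decay}) below gives $\beta\le C\ell^{-1/2}$. Hence
\[
\xi_\pm(1,V)=(1+O(\varepsilon^a))\,c_d\int V\,dx,
\]
however large the cube and however rough $V$ may be.

\section{Averaged counting functions}\label{SecGen}

\subsection{Dissipative operators}

For a compact operator $Y$, let $n(\tau,Y)$ be the number of its singular values exceeding $\tau$. For a compact self-adjoint $X$, let $n_\pm(\tau,X)$ be the number of eigenvalues of $\pm X$ exceeding $\tau$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The symbol $Y^\#$ stands for either $Y$ or $Y^*$.

We call a compact operator $K$ \emph{dissipative} if $\Im K$ is non-negative and of trace class. Put
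\[
K(t)=\Re K+t\Im K,\qquad d\nu(t)=\frac{dt}{\pi(1+t^2)},\qquad
\cN_\pm(\tau,K)=\int_\R n_\pm(\tau,K(t))\,d\nu(t).
\]
Weyl's inequalities and a direct computation give
\begin{gather}
\cN_\pm(\tau_1+\tau_2,K_1+K_2)\le\cN_\pm(\tau_1,K_1)+\cN_\pm(\tau_2,K_2),\label{sub}\\
\cN_\pm(\tau,iB)=\frac1\pi\sum_j\arctan\frac{s_j}\tau,\label{arctan}
\end{gather}
where $s_j$ are the eigenvalues of $B\ge0$.

\begin{lemma}\label{Lind}
Let $K_1,K_2$ be dissipative and $K=K_1+K_2$. For every bounded Borel function $f\ge0$,
\[
\int\tr f(K(t))\,d\nu(t)=\iint\tr f\big(K_1(t_1)+K_2(t_2)\big)\,d\nu(t_1)\,d\nu(t_2).
\]
\end{lemma}

\begin{proof}
If $\Im z<0$ then $t\mapsto(K(t)-z)^{-1}$ is bounded and analytic for $\Im t\ge0$. By the Poisson formula,
\begin{equation}\label{Poisson}
\int(K(t)-z)^{-1}d\nu(t)=(K-z)^{-1}.
\end{equation}
The same argument in each variable shows that the average of $(K_1(t_1)+K_2(t_2)-z)^{-1}$ is also $(K-z)^{-1}$. Hence the two averaged spectral measures coincide as operator-valued measures. Integrate $f$ and take traces.
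\end{proof}

\subsection{Volterra operators}

The next lemma is a variant of classical results on dissipative Volterra operators \cite{GK}.

\begin{lemma}\label{LVolt}
If $K$ is dissipative, Hilbert--Schmidt and quasinilpotent, then
\[
\cN_\pm(\tau,K)=\frac{\tr\Im K}{\pi\tau}\qquad\text{for all }\tau>0.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the $\nu$-average of the counting measure of the non-zero eigenvalues of $K(t)$. By (\ref{sub}) and (\ref{arctan}),
\[
\int\min(1,s^2)\,d\sigma(s)\le C\|\Re K\|_2^2+C\tr\Im K<\infty .
\]
By (\ref{Poisson}) and its derivative in $z$, we have for $\Im z<0$
\[
\int\frac{s^2\,d\sigma(s)}{(s-z)^2}=\tr K^2(K-z)^{-2}=0,
\]
since the last operator is quasinilpotent and of trace class. So the Herglotz function of the measure $s^2d\sigma(s)$ is constant, and this measure is a multiple of Lebesgue measure. Thus $\tau\cN_\pm(\tau,K)$ does not depend on $\tau$. For large $\tau$ the number $\cN_\pm(\tau,K)$ lies between the values of $\cN_\pm(\cdot,i\Im K)$ at $\tau+\|K\|$ and $\tau-\|K\|$. Letting $\tau\to\infty$ in (\ref{arctan}) identifies the constant.
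\end{proof}

We also use Matsaev's weak type theorem for triangular truncation \cite{GK}. Let $Z$ be a trace class operator in $L^2(\mu)$ with kernel $Z(x,y)$, and let $s$ be a real measurable function. Then the operator $\mathcal T_sZ$ with kernel $1_{\{s(x)>s(y)\}}Z(x,y)$ satisfies
\begin{equation}\label{Mats}
n(\tau,\mathcal T_sZ)\le C\|Z\|_1/\tau
\end{equation}
with an absolute constant $C$.

\subsection{Almost orthogonal operators}

Fix $b>0$ and define the \emph{size} of a compact operator by
\[
|Y|_b=\inf\{\tau>0:\ n(\tau,Y)\le\tau b\}.
\]
This is the usual gauge of convergence in measure for the trace $b^{-1}\tr$, cf.\ \cite{FK}. It is subadditive, and it is unchanged by taking adjoints or transposes. Multiplication by a bounded operator $A$ increases it at most by the factor $\max(1,\|A\|)$. Clearly,
\begin{equation}\label{size}
\|Y\|_2^2\le\varepsilon b\ \Rightarrow\ |Y|_b\le\varepsilon^{1/3},\qquad
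\sup_\tau\tau n(\tau,Y)\le\varepsilon b\ \Rightarrow\ |Y|_b\le\varepsilon^{1/2}.
\end{equation}
Call $Z$ \emph{tame} if $n(\tau,Z)\le Cb/\tau$ for all $\tau$. Since $n(\tau_1\tau_2,ZY)\le n(\tau_1,Z)+n(\tau_2,Y)$, we have
\begin{equation}\label{prod}
Z\text{ tame},\ |Y|_b\le C\quad\Rightarrow\quad|ZY|_b+|YZ|_b\le C|Y|_b^{1/2}.
\end{equation}

Fix a sign $\pm$, a number $\lambda\ge1$, and a non-decreasing $\lambda$-Lipschitz function $f_0:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$. Put $f(s)=f_0(\pm s)$ and
\[
\Phi(K)=\int\tr f(K(t))\,d\nu(t).
\]
For compact self-adjoint $X,X'$ and $0<\tau\le\frac14$, Weyl's inequalities give
\begin{equation}\label{pert}
|\tr f(X')-\tr f(X)|\le n(\tau,X'-X)+\lambda\tau\,n(\tfrac14,X).
\end{equation}

\begin{lemma}\label{Ladd}
Let $K_1,K_2$ be dissipative, with $\cN_\pm(\tau,K_j)\le Cb/\tau$ for both signs and all $\tau$. If the four products $K_1^\#K_2^\#$ have size at most $\varepsilon$, then
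\[
|\Phi(K_1+K_2)-\Phi(K_1)-\Phi(K_2)|\le C\lambda\varepsilon^{1/6}b .
\]
\end{lemma}

\begin{proof}
Each term on the left is at most $Cb$, so we may assume that $\tau=\varepsilon^{1/6}$ is small. Put $X_j=K_j(t_j)$. By Lemma \ref{Lind} it suffices to estimate the $\nu\otimes\nu$-integral of
\[
D=|\tr f(X_1+X_2)-\tr f(X_1)-\tr f(X_2)|.
\]
By (\ref{pert}),
\[
D\le2n(\tau,X_2)+\lambda\tau\,n(\tfrac14,X_1).
\]
Hence the region $|t_1|>\tau^{-2}$ contributes at most $C\tau^2\cdot b/\tau+C\lambda\tau b$. The same holds for the region $|t_2|>\tau^{-2}$.

In the remaining region $|X_1X_2|_b\le C\tau^{-4}\varepsilon=C\tau^2$. Let $P$ be the spectral projection of $X_1$ for $\{|s|>\tau\}$. Then $P=AX_1$ with $\|A\|\le1/\tau$, so that $|PX_2|_b\le C\tau$. The operators
\[
X_1'=PX_1,\qquad X_2'=(1-P)X_2(1-P)
\]
act in orthogonal subspaces, so $\tr f$ is additive on them. They also satisfy $|X_j-X_j'|_b\le C\tau$. Three applications of (\ref{pert}) give
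\[
D\le C\tau b+C\lambda\tau\big(n(\tfrac18,X_1)+n(\tfrac18,X_2)\big),
\]
and the integral of the right hand side is at most $C\lambda\tau b$.
\end{proof}

\section{Spectral shift and Green operator}\label{SecGreen}

\subsection{Representation of the spectral shift}\label{SecRep}

All our statements are invariant under dilations. From now on we take $k=1$, and omit $k$ and $E$ from the notation where possible. Let $R(x)$ be the outgoing convolution kernel of $(-\Delta-1-i0)^{-1}$, and let $G(x)>0$ be the kernel of $(1-\Delta)^{-1}$. Put
\[
d\mu=V\,dx,\qquad M=\int V\,dx,
\]
and let $[F]$ denote the operator in $L^2(\mu)$ with kernel $F(x-y)$. Then $\|[G]\|=\kappa$. Testing the definition of $\kappa$ on a cutoff function shows that every unit ball has $\mu$-measure at most $C\kappa$.

The operator $K=[R]$ is dissipative, because
\[
\Im R(x)=\tfrac14(2\pi)^{1-d}\int_{\Sph^{d-1}}e^{i\omega\cdot x}d\omega,\qquad \tr\Im K=\pi c_dM .
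\]
Pushnitski's theorem \cite{Pu1,Pu2} states that the identity
\begin{equation}\label{Push}
\xi_\pm(V)=\cN_\mp(1,K),
\end{equation}
written with the Green kernel at the energy $E$, holds for almost every $E$. We use (\ref{Push}) to fix the representative at every $E>0$.

For compactly supported $g\in H^{-1}$ put
\[
\cY_t[g]=\Re\langle R*g,g\rangle+t\Im\langle R*g,g\rangle .
\]
Then $n_\mp(1,K(t))$ is the negative index of the form $\int|g|^2V^{-1}dx\pm\cY_t[g]$ on the functions $g=Vu$, $u\in L^2(\mu)$. In particular, $\xi_\pm(V)$ is monotone in $V$.

For an obstacle we set
\begin{equation}\label{obst}
\xi(E,O)=\inf_U\ \sup_n\ \xi_+(E,n1_U),
\end{equation}
where $U$ runs over bounded open neighbourhoods of $O$. Let $p_t$ be the free heat kernel, and $p_t^O$ the Dirichlet heat kernel of $\R^d\setminus O$, extended by zero. Krein's trace formula for potentials, the Feynman--Kac formula and monotone convergence give
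\begin{equation}\label{heat}
t\int_0^\infty e^{-tE}\xi(E,O)\,dE=\int\big(p_t(x,x)-p_t^O(x,x)\big)dx .
\end{equation}
So (\ref{obst}) is a representative of the usual spectral shift function of $O$.

\subsection{One-way operators}

Let $e$ be one of the $2d$ vectors $\pm e_1,\dots,\pm e_d$. Let $w\ge0$ be a bounded function on $\Sph^{d-1}$ supported in $\{\omega\cdot e\ge0\}$. Define $K_e[w]=[R_{e,w}]$, where
\[
R_{e,w}(x)=\tfrac i2(2\pi)^{1-d}\,1_{\{x\cdot e>0\}}\int w(\omega)e^{i\omega\cdot x}d\omega .
\]
The kernel is bounded and triangular, so $K_e[w]$ is Hilbert--Schmidt and quasinilpotent. Its imaginary part has the positive definite kernel $\frac14(2\pi)^{1-d}\int w(\omega)e^{i\omega\cdot(x-y)}d\omega$. By Lemma \ref{LVolt} and (\ref{Mats}),
\begin{equation}\label{oneway}
\cN_\pm(\tau,K_e[w])=\frac{M\int w}{2(2\pi)^d\,\tau},\qquad n(\tau,K_e[w])\le\frac{CM\int w}{\tau}.
\end{equation}

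Let $F_e$ be the radial projection to the sphere of the face of $[-1,1]^d$ with outer normal $e$.

\begin{lemma}\label{Lfaces}
If $\kappa\le c$ then $\big|\Phi(K)-\Phi\big(\sum_eK_e[1_{F_e}]\big)\big|\le C\lambda\kappa^aM$.
\end{lemma}

\begin{proof}
For small $\delta$, take a smooth partition of unity $\{v_e\}$ on the sphere such that $v_e$ is supported in the $\delta$-neighbourhood of $F_e$ and $\|v_e\|_{C^j}\le C_j\delta^{-j}$. Put $F=R-\sum_eR_{e,v_e}$.

By stationary phase, $\int v_e(\omega)e^{i\omega\cdot x}d\omega$ is asymptotically the sum of an outgoing series, determined by the jet of $v_e$ at $x/|x|$, and an incoming series, determined by its jet at $-x/|x|$. The factor $1_{\{x\cdot e>0\}}$ retains exactly the first one. The sum of these series over $e$ is the outgoing series of
\[
\int e^{i\omega\cdot x}d\omega=(2\pi)^{d/2}|x|^{1-d/2}J_{d/2-1}(|x|),
\]
and is obtained by replacing $J_{d/2-1}$ with $\frac12H^{(1)}_{d/2-1}$. Since
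\[
R(x)=\tfrac i4(2\pi|x|)^{1-d/2}H^{(1)}_{d/2-1}(|x|),
\]
all terms of the expansion of $F$ cancel. Near the origin $|F|\le CG$. Therefore, for some $N=N(d)$,
\[
|F(x)|\le CG(x)+C\delta^{-N}(1+|x|)^{-d-1},\qquad\|[F]\|\le C\delta^{-N}\kappa .
\]
The operator $[F]$ is self-adjoint, as the imaginary parts cancel.

Choose $\delta=\kappa^{1/(N+1)}$ and $\tau=\sqrt\delta$, so that $\|[F]\|\le\tau/2$. Each $v_e-1_{F_e}$ is a difference of two non-negative functions with integrals $O(\delta)$. Writing $K'=\sum_eK_e[1_{F_e}]$, we obtain from (\ref{oneway})
\[
\int n\big(\tau,K(t)-K'(t)\big)\,d\nu(t)\le C\delta M/\tau .
\]
It remains to integrate (\ref{pert}) with $X=K'(t)$.
\end{proof}

\subsection{Upper bound by capacity}

\begin{lemma}\label{Lupper}
$(a)$ For every potential, $\xi_+(V)\le C\Cp(V)$.

$(b)$ Suppose that $\int|\nabla u|^2\le\int V|u|^2$ on an $n$-dimensional space of $H^1$ functions supported in a compact set $O$. Then $\xi_-(V)\ge n-C\Cp(O)$.
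\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. Taking the Fourier transform in $x'$, we see that $R$ is the sum of the one-way kernels of the two hemispheres $\{\pm\omega_1>0\}$ and of the kernel of the non-negative multiplier $1_{\{|\zeta'|>1\}}(|\zeta|^2-1)^{-1}$. By (\ref{sub}) and (\ref{oneway}),
\begin{equation}\label{L1}
\xi_+(V)\le2c_d\int V\,dx .
\end{equation}

Choose a real radial $\varphi\in C_0^\infty$, with support in a ball $B$, such that
\[
\hat\varphi=1\text{ on }\Sph^{d-1},\qquad
\frac{1-\hat\varphi(\zeta)^2}{|\zeta|^2-1}\ge\frac{c}{1+|\zeta|^2}.
\]
A suitably normalized Gaussian, cut off far from the origin, has these properties. Then
\begin{equation}\label{smooth}
\cY_t[g]\ge\cY_t[\varphi*g]+c\|g\|_{H^{-1}}^2 .
\end{equation}

$(a)$ For real $h\in C_0^\infty$ put
\[
\widetilde V=C\,1_B*\big(|\nabla h|^2+h^2+V(1-h)^2\big).
\]
Let $g=Vu$ and $v\in L^2$. Splitting $\varphi*v$ into $h(\varphi*v)$ and $(1-h)(\varphi*v)$, we obtain from the Cauchy--Schwarz inequality
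\[
|\langle\varphi*g,v\rangle|^2\le\Big(c\|g\|_{H^{-1}}^2+\int V|u|^2\Big)\int\widetilde V|v|^2 .
\]
Thus $\int|\varphi*g|^2\,\widetilde V^{-1}\le c\|g\|_{H^{-1}}^2+\int|g|^2V^{-1}$. By (\ref{smooth}), the map $g\mapsto\varphi*g$ sends negative subspaces of the form for $V$ injectively to those of the form for $\widetilde V$. Hence $\xi_+(V)\le\xi_+(\widetilde V)$. Apply (\ref{L1}) and minimize over $h$.

$(b)$ Let $\iota(t)$ be the negative index of $\cY_t$ on the elements of $H^{-1}$ supported in $O$. Repeating the argument of $(a)$ with $h=1$ near $O$, and without the terms containing $V$, gives $\int\iota\,d\nu\le C\Cp(O)$. For $u$ in the given space put $g=(\Delta+1+V)u$. Since $Vu=g+(-\Delta-1)u$ and $R*(-\Delta-1)u=u$, we have
\[
\cY_t[Vu]-\int V|u|^2=\cY_t[g]+\int\big((1+V)|u|^2-|\nabla u|^2\big).
\]
The right hand side is positive definite on a subspace of dimension at least $n-\iota(t)$. So $n_+(1,K(t))\ge n-\iota(t)$.
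\end{proof}

\section{Estimates of products of one-way operators}\label{SecProd}

Fix a grid $\cQ$ of side $\ell\ge1$, so that $\mu(Q)\le m$ for all $Q\in\cQ$. For $\theta=1,\frac12,\frac14,\dots$, divide each face of $[-1,1]^d$ into equal open cubes of side $2\theta$. Their radial projections to the sphere are called \emph{caps of width} $\theta$. Each cap $I$ generates an open convex cone $\mathcal C_I$.

For a cap $I\subset F_e$ put $K_I=K_e[1_I]$. The operator $K_{-I}$ is the transpose of $K_I$. In this section sizes refer to
\[
b=\theta^{d-1}M .
\]
By (\ref{oneway}), $K_I$ is tame.

\subsection{Transversal directions}

\begin{lemma}\label{Ltrans}
Let $I\ne\pm J$ be caps of width $\theta$, and put
\[
q(\theta)=m\,\theta^{d-1}\Big(1+\frac1{\theta\ell}\Big)^{d-1}\Big(1+\frac1{\theta^2\ell}\Big).
\]
If $q(\theta)\le c$, then $|K_I^\#K_J^\#|_b\le Cq(\theta)^a$.
\end{lemma}

\begin{proof}
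Put $q=q(\theta)$ and $\delta=q^{1/(4d+4)}$. We describe a construction for $I$, assuming that $e=e_1$. The same construction is made for $J$.

Parametrize the face by $\omega(u)=(1,u)/\sqrt{1+|u|^2}$. Then $I$ becomes a cube with some centre $u_I$. Choose a smooth function $0\le\chi\le1$, supported in $I$ at distance at least $\delta\theta$ from its boundary, such that
\[
\int(1_I-\chi)\le C\delta\theta^{d-1},\qquad|\nabla^j\chi|\le C_j(\delta\theta)^{-j}.
\]
The operator $S_I=K_e[\chi]$ is dissipative and tame. By (\ref{oneway}) and (\ref{size}),
\begin{equation}\label{KS}
|K_I-S_I|_b\le C\sqrt\delta .
\end{equation}
Write $S_I=S_I^\circ+D_I$, where $S_I^\circ$ is the part of the kernel with $x-y\in\mathcal C_I$.

\smallskip
\textsl{Claim 1.} We have $\|D_I\|\le C\sqrt q$ and $\|D_I\|_2^2\le C\sqrt q\,b$.

\smallskip
Consider the norm
\[
\Lambda(x)=\theta^2|x_1|+\theta|x'-x_1u_I|
\]
on $\R^d$. The gradient of $\omega(u)\cdot x$ in $u$ has length comparable to $|x'-x_1u|$. If $x_1>0$, $x\notin\mathcal C_I$ and $u\in\supp\chi$, then $\theta|x'-x_1u|\ge c\delta\Lambda(x)$. So, in the variable $(u-u_I)/\theta$, the phase has gradient at least $c\delta\Lambda(x)$, while all its derivatives are $O(\Lambda(x))$. Integrating by parts $d+1$ times, we obtain
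\[
|D_I(x,y)|\le C\theta^{d-1}\min\Big(1,\ \delta^{-2d-2}\big(1+\Lambda(x-y)\big)^{-d-1}\Big).
\]
A unit ball of the norm $\Lambda$ is a tube of width $\theta^{-1}$ and length $\theta^{-2}$. Covering it by cubes of the grid shows that its $\mu$-measure is at most $C\theta^{1-d}q$. Hence the integral of $|D_I(x,y)|$ in either variable is at most $C\delta^{-2d-2}q=C\sqrt q$. The Schur test gives the first bound, and $|D_I(x,y)|\le C\theta^{d-1}$ then gives the second.

\smallskip
Put $T_I=S_I(1-iS_I)^{-1}$. Since $S_I$ is dissipative, $\|(1-iS_I)^{-1}\|\le1$ and
\[
\Im T_I=T_I^*T_I+\big((1-iS_I)^{-1}\big)^*(\Im S_I)(1-iS_I)^{-1}\ge T_I^*T_I .
\]
In the same way $\Im T_I\ge T_IT_I^*$. In particular, $\|T_I\|\le1$. As $T_I$ is tame, it follows that $\|T_I\|_2^2\le Cb$.

\smallskip
\textsl{Claim 2.} We have $\tr(\Im T_I\,\Im T_J)\le Cq^{1/4}b$.

\smallskip
Put $T_I^\circ=S_I^\circ(1-iS_I^\circ)^{-1}$. By Claim 1 we have $\|(1-iS_I^\circ)^{-1}\|\le2$, so that
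\[
\|T_I-T_I^\circ\|_2=\|(1-iS_I)^{-1}D_I(1-iS_I^\circ)^{-1}\|_2\le Cq^{1/4}\sqrt b .
\]
The kernel of $S_I^\circ$ is bounded and triangular, so the series $T_I^\circ=\sum_{n\ge1}i^{n-1}(S_I^\circ)^n$ converges. The cone $\mathcal C_I$ is closed under addition. Therefore the kernel of $T_I^\circ$ vanishes unless $x-y\in\mathcal C_I$, and that of $\Im T_I^\circ$ vanishes unless $x-y\in\mathcal C_I\cup\mathcal C_{-I}$. These double cones are disjoint for $I$ and $J$. Hence $\tr(\Im T_I^\circ\,\Im T_J^\circ)=0$, and the claim follows.

\smallskip
We now have
\[
\|T_I^\#T_J^\#\|_2^2\le\tr(\Im T_I\,\Im T_J)\le Cq^{1/4}b,
\]
and also
\[
S_I^\#S_J^\#=(1-iS_I)^\#\,T_I^\#T_J^\#\,(1-iS_J)^\# .
\]
By (\ref{size}) and two applications of (\ref{prod}), $|S_I^\#S_J^\#|_b\le Cq^a$. Together with (\ref{KS}) and (\ref{prod}), this proves the lemma.
\end{proof}

\subsection{Opposite directions}

For a cap $I$ of width $\theta$ put
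\[
\beta_I=\frac1b\int_I\sum_{Q\in\cQ}\frac1{\mu(Q)}\Big|\int_Qe^{2i\omega\cdot x}d\mu(x)\Big|^2d\omega .
\]
Note that $\beta_I\le C$, and that the sum of $b\beta_I$ over all caps of width $\theta$ equals $\beta M$.

\begin{lemma}\label{Lopp}
If $\theta\ell\le\eta\le1$ and $m\le1$, then $|K_I^\#K_{-I}^\#|_b\le C(m+\eta+\beta_I)^a$.
\end{lemma}

\begin{proof}
Assume again that $e=e_1$, and fix a point $\omega_I\in I$. Define $\Gamma:L^2(I)\to L^2(\mu)$ by
\[
\Gamma g(x)=\int_Ie^{i\omega\cdot x}g(\omega)\,d\omega .
\]
Then $\|\Gamma\|_2^2\le Cb$, and $K_I$ is a constant multiple of $\mathcal T_{x_1}(\Gamma\Gamma^*)$.

The grid cuts $\R^d$ into slabs of thickness $\ell$ orthogonal to $e_1$. Let $s(x)$ be the number of the slab containing $x$, and let $K_I'$ be the same multiple of $\mathcal T_s(\Gamma\Gamma^*)$. We first compare $K_I$ with $K_I'$.

Put $v=e^{-i\omega_I\cdot x}\Gamma g$. By Plancherel's theorem, the $L^2$ norm of $\partial^\alpha v$ on any hyperplane $x_1=\mathrm{const}$ is at most $C\theta^{|\alpha|}\|g\|$. Since $\theta\ell\le1$, the Sobolev inequality on the cubes of a slab $\Sigma$ gives
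\[
\int_\Sigma|\Gamma g|^2d\mu\le m\sum_{Q\subset\Sigma}\sup_Q|v|^2\le Cm\,\ell^{1-d}\|g\|^2 .
\]
Thus $\|1_\Sigma\Gamma\|^2\le Cm$. The kernels of $K_I$ and $K_I'$ differ only when $x$ and $y$ lie in the same slab, so
\begin{equation}\label{slab}
\|K_I-K_I'\|_2^2\le C\sum_\Sigma\|1_\Sigma\Gamma\|^2\,\|1_\Sigma\Gamma\|_2^2\le Cmb .
\end{equation}

Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto the span of the functions $1_Qe^{i\omega_I\cdot x}$, $Q\in\cQ$. Its transpose $\overline\Pi$ projects onto the span of their complex conjugates. For $\omega\in I$, the function $e^{i(\omega-\omega_I)\cdot x}$ varies by at most $C\eta$ on each cube. Consequently,
\[
\|(1-\Pi)\Gamma\|_2^2\le C\eta^2b,\qquad\|\overline\Pi\,\Gamma\|_2^2\le C(\eta^2+\beta_I)\,b .
\]
Both projections commute with the indicators of the slabs, so they can be moved inside $\mathcal T_s$. By (\ref{Mats}), (\ref{size}) and (\ref{slab}), each of the operators
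\[
(1-\Pi)K_I,\qquad K_I(1-\Pi),\qquad\overline\Pi K_I,\qquad K_I\overline\Pi
\]
has size at most $C(m+\eta+\beta_I)^a$. By taking adjoints and transposes, the same is true of $K_I^\#\overline\Pi$ and $(1-\overline\Pi)K_{-I}^\#$. Now apply (\ref{prod}) to
\[
K_I^\#K_{-I}^\#=\big(K_I^\#\overline\Pi\big)K_{-I}^\#+K_I^\#\big((1-\overline\Pi)K_{-I}^\#\big).\qedhere
\]
\end{proof}

\section{Spectral shift for weak potentials}\label{SecWeak}

\begin{proof}[Proof of Theorem \ref{TBorn}]
Put $\varepsilon=\kappa+m+\beta$ and $\eta=\varepsilon^{1/(2d)}$. Let $\theta_*$ be the dyadic number with $\eta/2<\theta_*\ell\le\eta$. For $\theta_*\le\theta\le1$ we have
\[
q(\theta)\le C\eta^{1-d}m\Big(\theta+\frac1{\theta\ell}\Big).
\]
Summing two geometric progressions over the dyadic values of $\theta$, we find
\begin{equation}\label{sumq}
\sum_{\theta_*\le\theta\le1}q(\theta)^a\le C(\eta^{-d}m)^a\le C\varepsilon^{a/2}.
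\end{equation}
This bound does not depend on $\ell$.

Define
\[
\Psi(\theta)=\sum_{\{I,-I\}}\Phi(K_I+K_{-I}),
\]
where the sum runs over the antipodal pairs of caps of width $\theta$. The operator belonging to a pair of width $2\theta$ is the sum of the operators belonging to $2^{d-1}$ pairs of width $\theta$. We separate these summands one at a time, using Lemmas \ref{Ltrans} and \ref{Ladd}. There are $O(\theta^{1-d})$ pairs and $b=\theta^{d-1}M$, so
\[
|\Psi(2\theta)-\Psi(\theta)|\le C\lambda\,q(\theta)^aM .
\]
The same argument for the $d$ pairs of faces, together with Lemma \ref{Lfaces}, gives
\[
|\Phi(K)-\Psi(1)|\le C\lambda\big(\kappa^a+q(1)^a\big)M .
\]

At the last level we separate $K_I$ from $K_{-I}$ by Lemmas \ref{Lopp} and \ref{Ladd}. With sums over all caps of width $\theta_*$, Jensen's inequality gives
\[
\Big|\Psi(\theta_*)-\sum_I\Phi(K_I)\Big|\le C\lambda\sum_I(m+\eta+\beta_I)^a\,b\le C\lambda(m+\eta+\beta)^aM .
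\]
The numbers $\Phi(K_I)$ are known exactly from (\ref{oneway}). Adding the errors and using (\ref{sumq}), we arrive at
\[
\Big|\Phi(K)-c_dM\int_0^\infty f_0(s)\,\frac{ds}{s^2}\Big|\le C\lambda\varepsilon^aM .
\]

For $\lambda\ge2$, choose two admissible functions $f_0$ that lie above and below the indicator of $(1,\infty)$ and agree with it outside $[1-1/\lambda,1+1/\lambda]$. Then
\[
|\cN_\pm(1,K)-c_dM|\le C(\lambda^{-1}+\lambda\varepsilon^a)M .
\]
Take $\lambda=\varepsilon^{-a/2}$ and use (\ref{Push}).
\end{proof}

\section{Spectral shift for arbitrary potentials and obstacles}\label{SecFinal}

We need a few standard properties of $\Cp(V)$. The minimizer $h$ satisfies
\[
(1-\Delta)h=W,\qquad W:=V(1-h).
\]
By the maximum principle $0\le h\le1$, and $h$ increases with $V$. Hence
\begin{equation}\label{eq}
0\le W\le V,\qquad G*W=h\le1,\qquad\int W\,dx=\Cp(V).
\end{equation}
We call $W$ the \emph{equilibrium density} of $V$. Its mass in any unit ball is at most $C$. The monotonicity of $h$ also gives $\Cp(V1_Q)\ge\int_QW$.

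The curvature of the sphere enters through the decay of the Fourier transform of its surface measure. For $d\ge2$ and any finite measure $\mu$,
\begin{equation}\label{decay}
\int_{\Sph^{d-1}}\Big|\int_Qe^{2i\omega\cdot x}d\mu\Big|^2d\omega\le C\iint_{Q\times Q}\frac{d\mu(x)\,d\mu(y)}{(1+|x-y|)^{1/2}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The upper bound is Lemma \ref{Lupper}$(a)$.

\smallskip
\textsl{Step 1: the bound (\ref{grid}).}
Call $Q\in\cQ$ \emph{heavy} if $\Cp(V1_Q)>C_0$, and let $n$ be the number of heavy cubes. We may assume that $n\ge1$. If $C_0$ is large, this forces $\ell\ge1$.

For each heavy $Q$, let $W_Q$ be the multiple of the equilibrium density of $V1_Q$ that has mass $C_0$. Put $W=\sum W_Q$. Then $W\le V$, and the mass of $W$ in any unit ball is at most $C$. By (\ref{eq}) and the exponential decay of $G$, we have $G*W\le C$. Neither of these two constants depends on $C_0$.

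Consider the potential $\varepsilon W$ with $\varepsilon\le1$. For it $m=\varepsilon C_0$, and $\kappa\le C\varepsilon$ by the Schur test. Splitting the integral in (\ref{decay}) at $|x-y|=\rho\ge1$, we get
\[
\beta\le C\big(\rho^d/C_0+\rho^{-1/2}\big).
\]
Choose first $\rho$, then $C_0$, and then $\varepsilon$, so that Theorem \ref{TBorn} applies with an error of at most $\frac12$. By monotonicity,
\[
\xi_\pm(V)\ge\xi_\pm(\varepsilon W)\ge\tfrac12c_d\,\varepsilon C_0\,n .
\]

\smallskip
\textsl{Step 2: the bound $\xi_\pm(V)\ge c\min(1,\Cp(V))$.}
Let now $W$ be the equilibrium density of $V$, and consider the potential $\varepsilon W/\max(1,\Cp(V))$. Since $|R|\le C(1+G)$, its operator $K$ has norm at most $\frac12$ for a small fixed $\varepsilon$. By (\ref{arctan}),
\[
\cN_\pm(1,K)\ge\cN_\pm(\tfrac32,i\Im K)\ge c\tr\Im K\ge c\min(1,\Cp(V)).
\]

\smallskip
\textsl{Step 3: the lower bound in (\ref{two}).}
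By Step 2 we may assume that $\Cp(V)>C_0$. Enclose $\supp V$ in a cube of side $2^p$, where $p\le C\ln(2+L)$, and subdivide it dyadically down to unit cubes.

Call a cube of this family \emph{light} if $\int_QW\le C_0$. Unit cubes are light, while the largest cube is not. The maximal light cubes therefore cover $\supp V$ up to a null set, and each of them is a child of a cube that is not light. So at least $\Cp(V)/(2^dC_0)$ cubes are not light, and all such cubes are heavy. At least a fraction $1/p$ of them belong to one grid, to which we apply (\ref{grid}).

\smallskip
\textsl{Step 4: obstacles.}
For bounded open $U$, weak compactness in $H^1$ gives $\Cp(n1_U)\uparrow\Cp(U)$ as $n\to\infty$. We apply this to $U$ and to the sets $U\cap Q$, and pass to the limit in (\ref{obst}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cplane}]
Take a grid of unit squares and put $M_Q=\int_QV$. By monotonicity, we may keep only one of $16$ sublattices of squares, carrying at least $\frac1{16}$ of the mass, for which the closed concentric squares $3Q$ are disjoint. We fix below a large $M_0$ and then a small $\varepsilon$, and divide the squares with $M_Q>0$ into three families. It suffices to prove the bound with $\int V$ replaced by the total mass of each family.

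\smallskip
\textsl{Case 1: $M_Q\ge M_0$.}
Apply (\ref{GNY}) to a small fixed multiple of $V1_Q$. Keep the functions with mean zero on $3Q$, and multiply them by a cutoff function that equals $1$ on $Q$ and is supported in $3Q$. By the Poincar\'e inequality, we obtain a space of dimension at least $cM_Q-1$ on which $\int|\nabla u|^2\le\int V|u|^2$. Lemma \ref{Lupper}$(b)$, with $O=\bigcup3Q$, gives
\[
\xi_-(V)\ge\sum(cM_Q-C)\ge\frac c2\sum M_Q
\]
if $M_0$ is large.

\smallskip
\textsl{Case 2: $M_Q<M_0$ and $\Cp(V1_Q)\le\varepsilon M_Q$.}
Let $h$ be the minimizer for $V1_Q$, which is continuous, and put $u=(h-\frac14)_+$. By (\ref{eq}), the set $Q\cap\{h\le\frac12\}$ has $\mu$-measure at most $2\varepsilon M_Q$. Hence, for small $\varepsilon$,
\[
\int Vu^2\ge\tfrac1{16}(1-2\varepsilon)M_Q\ge\varepsilon M_Q\ge\int|\nabla u|^2 .
\]
The test function $\min(8h,1)$ shows that $\Cp(\supp u)\le64\varepsilon M_0$. Also, $\supp u\subset3Q$ by (\ref{eq}), if $\varepsilon M_0$ is small. For small $\varepsilon$, Lemma \ref{Lupper}$(b)$ now shows that $\xi_-(V)$ is at least half the number of such squares, and hence at least $\sum M_Q/(2M_0)$.

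\smallskip
\textsl{Case 3: the remaining squares.}
Multiplying the minimizer for $V$ by cutoff functions gives $\sum\Cp(V1_Q)\le C\Cp(V)$. So the mass of this family is at most $C\varepsilon^{-1}\Cp(V)$, and (\ref{two}) applies.
\end{proof}

For the last two proofs, let $Q(x)$ be the open cube of side $\ell$ centred at $x$. Averaging (\ref{grid}) over the translates of the grid shows that, for any measurable set $Z$,
\begin{equation}\label{aver}
\Cp(O\cap Q(x))>C_0\ \text{ for all }x\in Z\quad\Rightarrow\quad\xi(O)\ge c\,\ell^{-d}|Z| .
\end{equation}

\begin{proof}[Proof of Corollary \ref{Cconn}]
The upper bound follows from $\Cp(O)\le CP$.

A planar continuum of diameter $\rho$ has capacity at least $2\rho$. Indeed, the lines orthogonal to a diameter that meet the continuum fill a strip of width $\rho$, and on each of them an admissible function has one-dimensional energy at least $2$.

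Fix $\ell=5C_0$. If $\diam O\le\ell$, the lower bound follows from (\ref{two}). Otherwise, every closed disc of radius $\ell/5$ centred on $O$ contains a subcontinuum of $O$ of diameter at least $\ell/5$. So (\ref{aver}) applies to the $\ell/4$-neighbourhood $Z$ of $O$, whose area is at least $cP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ctile}]
Let $\Omega_j$ be the tiles, and let $\Sigma$ be the complement of their union. We first work at $k=1$. Put
\[
g_j(x)=\ell^{-d}|\Omega_j\cap Q(x)| .
\]

\smallskip
\textsl{Claim.} If $\ell=\ell(d)$ is large and $\Cp(\Sigma\cap Q(x))\le C_0$, then $g_j(x)>\frac34$ for some $j$.

\smallskip
Write $Q=Q(x)$. Take $h$ with $0\le h\le1$, $h=1$ near $\Sigma\cap Q$ and $\|h\|_{H^1}^2\le2C_0$. For any union $A$ of tiles, the function $v=(1-h^2)1_A$ belongs to $W^{1,1}(Q)$ and satisfies
\[
\int_Q|\nabla v|\le2C_0,\qquad\int_Q|v-1_A|\le2C_0 .
\]
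The $L^1$ Poincar\'e inequality gives
\[
\min\big(|Q\cap A|,|Q\setminus A|\big)\le CC_0\ell<\ell^d/8 .
\]
If we add the tiles to $A$ one at a time, the fraction $|Q\cap A|/\ell^d$ must at some step jump from below $\frac18$ to above $\frac78$. This proves the claim.

\smallskip
Put $U_j=\{g_j>\frac34\}$ and $Z=\R^d\setminus\bigcup U_j$. Since $\int g_j=|\Omega|$, we have $|U_j|\le\frac43|\Omega|$. For large $\ell$, the unit neighbourhood $U_j^+$ of $U_j$ lies in $\{g_j>\frac12\}$. So these neighbourhoods are disjoint, and $U_j^+\setminus U_j\subset Z$. By the Brunn--Minkowski inequality,
\[
|U_j^+\setminus U_j|\ge c|U_j|^{1-1/d}\ge c|\Omega|^{-1/d}|U_j| .
\]
Summing over $j$, we obtain, as $R\to\infty$,
\begin{equation}\label{Zdens}
|Z\cap B_R|\ge c\min\big(1,|\Omega|^{-1/d}\big)|B_R|-o(R^d).
\end{equation}

Let $O_R$ be the closed ball $\overline B_R$ with all the tiles contained in $B_R$ removed. Their number is $n_R=|B_R|/|\Omega|+o(R^d)$. The obstacle $O_R$ contains $\Sigma\cap B_R$. We apply (\ref{aver}) to $Z\cap B_{R-d\ell}$, using the claim and (\ref{Zdens}). After undoing the normalization $k=1$, this gives, for every $E>0$,
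\[
\xi(E,O_R)\ge c\,n_R\min\big(\mathcal W,\mathcal W^{1-1/d}\big)-o(R^d).
\]

On the other hand, the complement of $O_R$ is the disjoint union of the exterior of the ball and $n_R$ tiles. By (\ref{heat}), for almost every $E$ and all integers $R$,
\[
\xi(E,O_R)=\xi(E,\overline B_R)-n_RN(E,\Omega).
\]
By scaling and the Weyl law for the scattering phase of a ball \cite{JK},
\[
\xi(E,\overline B_R)=(2\pi)^{-d}|B_1|\,|B_R|\,E^{d/2}+o(R^d)=n_R\mathcal W+o(R^d).
\]
Dividing by $n_R$ and letting $R\to\infty$ proves the corollary for almost every $E$. It extends to all $E$ because $N(\cdot,\Omega)$ is right-continuous.
\end{proof}

\end{document}
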